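\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand\GF{\operatorname{GF}}
\newcommand\cl{\operatorname{cl}}
\newcommand\spn[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the theorem on intertwining connectivities\\ for vertex-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph has connectivity $k$ between $Q$ and $R$ and connectivity $\ell$ between $S$ and $T$. Lee and Oum proved that if at least $(2\ell+1)2^{2k}$ vertices lie outside these sets, then one of them can be removed by two of the three vertex-minor operations without changing either connectivity. We give a short proof from first principles: each vertex that cannot be so removed is labelled by two cut-ranks, and no label is repeated. This lowers the bound to $2k(k+\ell)+1$. A finer count also proves a conjecture of Chen and Whittle on matroids.
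\end{abstract}

\section{Introduction}

Tutte's Linking Theorem~\cite{Tutte} has a counterpart for vertex-minors, due to Oum~\cite{Oum}: of the three ways to remove a vertex, at least two preserve the connectivity between two given sets. Lee and Oum~\cite{LO} showed that in a large graph, some vertex has this property for two pairs of sets simultaneously. We give a simpler proof of their theorem, with a better bound.

We begin with the definitions needed for the statements. Graphs are finite and simple. The \emph{local complementation} $G*v$ arises from $G$ by complementing the subgraph induced on the neighborhood $N_G(v)$. For an edge $uv$, the \emph{pivot} $G\wedge uv$ is $G*u*v*u$. The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the rank over $\GF(2)$ of the $X\times(V(G)-X)$ submatrix of the adjacency matrix. The \emph{connectivity} between disjoint sets $Q,R\subseteq V(G)$ is
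\[
\kappa_G(Q,R)=\min\{\rho_G(X): Q\subseteq X\subseteq V(G)-R\}.
\]

\begin{theorem}[Oum~\cite{Oum}; see {\cite[Theorem 4.1]{GKMW}}]\label{thm:oum}
If $Q$ and $R$ are disjoint sets of vertices of a graph $G$ and $v$ is a vertex in neither, then $\kappa_G(Q,R)$ is preserved by at least two of the three operations taking $G$ to $G\setminus v$, to $G*v\setminus v$, and to $G\wedge uv\setminus v$ (for all $u\in N_G(v)$).
\end{theorem}

The following is the theorem that we reprove.

\begin{theorem}[Lee and Oum~\cite{LO}]\label{thm:main}
Let $(Q,R)$ and $(S,T)$ be two pairs of disjoint sets of vertices of a graph $G$. Put $k=\kappa_G(Q,R)$, $\ell=\kappa_G(S,T)$, and $F=V(G)-(Q\cup R\cup S\cup T)$. If $|F|\ge(2\ell+1)2^{2k}$, then some $v\in F$ satisfies at least two of these conditions:
\begin{enumerate}[label=\rm(\roman*)]
\item $\kappa_{G\setminus v}(Q,R)=k$ and $\kappa_{G\setminus v}(S,T)=\ell$.
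\item $\kappa_{G*v\setminus v}(Q,R)=k$ and $\kappa_{G*v\setminus v}(S,T)=\ell$.
\item $\kappa_{G\wedge uv\setminus v}(Q,R)=k$ and $\kappa_{G\wedge uv\setminus v}(S,T)=\ell$ for all $u\in N_G(v)$.
\end{enumerate}
\end{theorem}

Such a vertex satisfies (i) or (iii), which gives the version for pivot-minors. Call a vertex of $F$ \emph{bad} if it fails at least two of the three conditions. Since $2k^2<2^{2k}$ and $k\le 2^{2k}$, we have $2k(k+\ell)<(2\ell+1)2^{2k}$. Theorem~\ref{thm:main} is therefore a consequence of the next statement.

\begin{theorem}\label{thm:count}
With the notation of Theorem~\ref{thm:main}, at most $2k(k+\ell)$ vertices of $F$ are bad.
\end{theorem}

Theorem~\ref{thm:main} was modelled on a theorem of Chen and Whittle~\cite{CW} for matroids, which Huynh and van Zwam~\cite{HZ} had proved for representable matroids. The proofs in \cite{CW} and \cite{LO} follow the same plan. They pass to a minor in which $|S|=|T|=\ell$, and find a long stretch of a chain of $(Q,R)$-separating sets that avoids $S\cup T$. They then halve this stretch repeatedly, raising a local connectivity each time.

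We keep their idea of using chains of separating sets, but we need no reduction of $S$ and $T$, no local connectivity, and no halving. The two pairs give two linear orders on the bad vertices. Our key observation is that one cut-rank strictly decreases when the two orders agree, and another strictly decreases when they disagree. These two cut-ranks therefore determine the vertex. This use of a pair of labels is borrowed from Seidenberg's proof~\cite{Seidenberg} of the Erd\H{o}s--Szekeres theorem. No earlier result is assumed, not even Theorem~\ref{thm:oum}.

The same labels give more. For a matroid $M$, define $\kappa_M$ as above from the connectivity function $\lambda_M(X)=r(X)+r(E(M)-X)-r(M)$, and call $v\in F$ \emph{bad} if neither $M\setminus v$ nor $M/v$ preserves both connectivities. Chen and Whittle observed that the $(k+1)\times(\ell+1)$ grid gives a matroid with $2k\ell-k-\ell$ bad elements. They conjectured that $|F|>2k\ell-k-\ell$ always forces an element that is not bad~\cite[Conjecture~1.2]{CW}. We confirm this for all positive $k$ and $\ell$.

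\begin{theorem}\label{thm:sharp}
For both graphs and matroids, if $k,\ell\ge1$, then at most $2k\ell-k-\ell$ members of $F$ are bad.
\end{theorem}

Section~\ref{sec:pre} expresses cut-ranks as dimensions, and Section~\ref{sec:lem} contains three lemmas on separating sets. Section~\ref{sec:pf} completes the proof of Theorems~\ref{thm:main} and~\ref{thm:count}. Section~\ref{sec:sharp}, which is not needed for them, proves Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{sec:pre}

We write $X+v$ for $X\cup\{v\}$. For a fixed graph $G$ we write $V=V(G)$ and $\rho=\rho_G$. Note that $\rho(X)=\rho(V-X)$. The facts in this section are known from Bouchet's isotropic systems~\cite{Bouchet} and Traldi's isotropic matroids~\cite{Traldi,BT}; we include their proofs.

\paragraph{Cut-rank as a dimension}
For $x\in V$, let $e_x,a_x\in\GF(2)^V$ be the characteristic vectors of $\{x\}$ and $N_G(x)$. For $X\subseteq V$, let $\spn X=\spn X_G$ be the span of all $e_x$ and $a_x$ with $x\in X$. Its quotient by the span of $\{e_x:x\in X\}$ is the column space of the $(V-X)\times X$ submatrix of the adjacency matrix. Hence
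\begin{equation}\label{eq:dim}
\dim\spn X=|X|+\rho(X).
\end{equation}
As $\spn{X\cup Y}=\spn X+\spn Y$ and $\spn{X\cap Y}\subseteq\spn X\cap\spn Y$, it follows that
\begin{equation}\label{eq:sub}
\rho(X)+\rho(Y)\ge\rho(X\cap Y)+\rho(X\cup Y),
\quad\text{with equality only if }\spn{X\cap Y}=\spn X\cap\spn Y.
\end{equation}
In particular, $\rho(X\cup Y)\le\rho(X)+\rho(Y)$.

If $v$ is not isolated, then $\spn{\{v\}}$ has dimension $2$. We call its three nonzero vectors $e_v$, $e_v+a_v$, and $a_v$ the \emph{types} of $v$.

\begin{lemma}\label{lem:add}
Let $v$ be a non-isolated vertex and $X\subseteq V-\{v\}$. If $\spn X$ contains a type of $v$, then $\rho(X+v)\le\rho(X)$. If it contains two types of $v$, then $\rho(X+v)=\rho(X)-1$.
\end{lemma}
\begin{proof}
Adding $v$ to $X$ raises $\dim\spn X$ by at most $1$ in the first case and by $0$ in the second. Apply~\eqref{eq:dim}.
\end{proof}

\paragraph{Vertex-minors}
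The three types of a vertex correspond to the three ways of removing it.

\begin{lemma}\label{lem:remove}
Let $uv$ be an edge of $G$, and let $(H,t)$ be one of the pairs
\[
(G\setminus v,\ e_v),\qquad (G*v\setminus v,\ e_v+a_v),\qquad (G\wedge uv\setminus v,\ a_v).
\]
For $X\subseteq V-\{v\}$, we have $\rho_H(X)=\rho(X)-1$ if $t\in\spn X$, and $\rho_H(X)=\rho(X)$ otherwise.
\end{lemma}
\begin{proof}
To a local complementation at a vertex $w$, associate the linear involution $\phi(z)=z+z(w)a_w$ of $\GF(2)^V$. The neighborhood vectors of $G*w$ are $a'_x=a_x+a_w+e_x$ for $x\in N_G(w)$ and $a'_x=a_x$ for all other $x$. Thus
\[
\phi(e_x)=\begin{cases}e_x+a'_x&\text{if }x=w,\\ e_x&\text{otherwise,}\end{cases}
\qquad
\phi(a_x)=\begin{cases}e_x+a'_x&\text{if }x\in N_G(w),\\ a'_x&\text{otherwise,}\end{cases}
\]
and so $\phi(\spn X_G)=\spn X_{G*w}$ for every $X$. For $w=v$, the map sends $e_v+a_v$ to $e_v$. The three maps associated with successive local complementations at $u$, $v$, $u$ send $a_v\mapsto e_v+a'_v\mapsto e_v\mapsto e_v$, where $a'_v$ refers to $G*u$.

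In each case, then, $H=G'\setminus v$ for a graph $G'$, and some linear bijection sends $t$ to $e_v$ and every $\spn X_G$ to $\spn X_{G'}$. Follow it by deleting the coordinate $v$. The resulting map has kernel $\{0,t\}$ and takes $\spn X_G$ onto $\spn X_H$ whenever $v\notin X$. Now apply \eqref{eq:dim} to $G$ and to $H$.
\end{proof}

\section{Lemmas on separating sets}\label{sec:lem}

Fix disjoint sets $Q,R\subseteq V$ and let $k=\kappa_G(Q,R)$. A set $X$ is \emph{$(Q,R)$-tight}, or just \emph{tight}, if $Q\subseteq X\subseteq V-R$ and $\rho(X)=k$.

\begin{lemma}\label{lem:tight}
Let $X$ and $Y$ be tight.
\begin{enumerate}[label=\rm(\alph*)]
\item The sets $X\cap Y$ and $X\cup Y$ are tight, and $\spn{X\cap Y}=\spn X\cap\spn Y$.
\item If $X\subseteq Y$, then $\rho(Y\cup Z)\le\rho(X\cup Z)$ for every $Z\subseteq V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both sets have cut-rank at least $k$, so equality holds in \eqref{eq:sub}.

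(b) By \eqref{eq:sub}, $k+\rho(X\cup Z)\ge\rho(Y\cap(X\cup Z))+\rho(Y\cup Z)$. The set $Y\cap(X\cup Z)$ lies between $X$ and $Y$, so its cut-rank is at least $k$.
\end{proof}

Let $t$ be a type of a non-isolated vertex $v\notin Q\cup R$. A \emph{$(Q,R)$-witness}, or just a \emph{witness}, for $(v,t)$ is a tight set $X$ with $v\notin X$ and $t\in\spn X$. Parts (a) and (c) of the next lemma are Theorem~\ref{thm:oum} in this language.

\begin{lemma}\label{lem:witness}
Let $v\notin Q\cup R$ be a non-isolated vertex, and let $(H,t)$ be as in Lemma~\ref{lem:remove}.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\kappa_H(Q,R)\ne k$, then $(v,t)$ has a witness.
\item If $X$ is a witness for $(v,t)$, then $X+v$ is tight and $V-(X+v)$ is an $(R,Q)$-witness for $(v,t)$.
\item There is at most one type $s$ of $v$ such that $(v,s)$ has a witness.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Lemma~\ref{lem:remove}, applied to whichever of a tight set and its complement avoids $v$, gives $\kappa_H(Q,R)\le k$. Hence some $X$ with $Q\subseteq X\subseteq V-(R+v)$ has $\rho_H(X)<k\le\rho(X)$. By the same lemma, $\rho(X)=k$ and $t\in\spn X$.

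(b) Lemma~\ref{lem:add} gives $\rho(X+v)\le k$. So $X+v$ is tight, and $X'=V-(X+v)$ is $(R,Q)$-tight. By Lemma~\ref{lem:remove}, $\rho_H(X')=\rho_H(X)=k-1<\rho(X')$, and hence $t\in\spn{X'}$.

(c) If $X$ and $Y$ were witnesses for two different types, then $X\cup Y$ would be tight. Lemma~\ref{lem:add} would then give $\rho((X\cup Y)+v)=k-1$, contrary to the definition of $k$.
\end{proof}

The last lemma is a variant of \cite[Theorem~3.4]{HZ} and \cite[Lemma~4.2]{LO}.

\begin{lemma}\label{lem:chain}
Let $B\subseteq V-(Q\cup R)$, and suppose that each $v\in B$ has a type $t_v$ such that $(v,t_v)$ has a witness. Then witnesses $X_v$ for $(v,t_v)$ can be chosen so that, for all distinct $v,w\in B$, either $X_w+w\subseteq X_v$ or $X_v+v\subseteq X_w$.
\end{lemma}
\begin{proof}
Let $W_v$ be a smallest witness for $(v,t_v)$. Order $B$ linearly so that $w\prec v$ implies $|W_w|\le|W_v|$. If $w\prec v$, then $v\notin W_w$. Indeed, otherwise $t_v\in\spn{W_w}\cap\spn{W_v}$, so $W_w\cap W_v$ is a witness for $(v,t_v)$ by Lemma~\ref{lem:tight}(a), and its size is less than $|W_w|\le|W_v|$. Now put
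\[
X_v=W_v\cup\bigcup_{w\prec v}(W_w+w).
\]
This set is tight by Lemmas~\ref{lem:witness}(b) and~\ref{lem:tight}(a). It avoids $v$ and contains $W_v$, so it is a witness for $(v,t_v)$. Finally, $w\prec v$ implies $X_w+w\subseteq X_v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf}

As noted in the introduction, it suffices to prove Theorem~\ref{thm:count}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $B$ be the set of bad vertices and let $v\in B$. An isolated vertex satisfies (i) and (ii), so $v$ is not isolated. By Lemma~\ref{lem:witness}(a), two conditions failing at $v$ give two different types of $v$, each with a $(Q,R)$-witness or an $(S,T)$-witness. By Lemma~\ref{lem:witness}(c), we may name them $s_v$ and $t_v$ so that $(v,s_v)$ has a $(Q,R)$-witness $X_v$ and $(v,t_v)$ has an $(S,T)$-witness $Y_v$.

Choose each of the families $(X_v)_{v\in B}$ and $(Y_v)_{v\in B}$ as in Lemma~\ref{lem:chain}. By Lemma~\ref{lem:witness}(b), the set $Y'_v=V-(Y_v+v)$ is a $(T,S)$-witness for $(v,t_v)$. Label $v$ with the two numbers
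\[
f(v)=\rho(X_v\cup Y_v),\qquad g(v)=\rho(X_v\cup Y'_v).
\]
The spans of both unions contain $s_v$ and $t_v$, so Lemma~\ref{lem:add} gives
\begin{equation}\label{eq:drop}
\rho((X_v+v)\cup Y_v)=f(v)-1,\qquad \rho((X_v+v)\cup Y'_v)=g(v)-1.
\end{equation}

\emph{Distinct vertices have distinct labels.} Let $v,w\in B$ be distinct, say with $X_w+w\subseteq X_v$. If $Y_w\subseteq Y_v$, then Lemma~\ref{lem:tight}(b), applied first to $(S,T)$ and then to $(Q,R)$, gives
\[
f(v)=\rho(X_v\cup Y_v)\le\rho(X_v\cup Y_w)\le\rho((X_w+w)\cup Y_w)=f(w)-1.
\]
Otherwise $Y_v+v\subseteq Y_w$. Then $Y'_w\subseteq Y'_v$, and the same computation gives $g(v)\le g(w)-1$.

\emph{There are few labels.} By \eqref{eq:drop} and \eqref{eq:sub}, we have $1\le f(v)\le k+\ell$. The complement of $Y_v-X_v$ is $(X_v+v)\cup Y'_v$, so
\[
f(v)\le\rho(X_v)+\rho(Y_v-X_v)=k+g(v)-1.
\]
Exchanging $Y_v$ and $Y'_v$ gives $g(v)\le k+f(v)-1$. Thus $f$ takes at most $k+\ell$ values and $f-g$ takes at most $2k$ values. Therefore $|B|\le 2k(k+\ell)$.
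\end{proof}

\section{A sharper bound}\label{sec:sharp}

The argument above used two of the four ways to combine the sides of the two separations. Using all four gives Theorem~\ref{thm:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for graphs]
Keep the notation of Section~\ref{sec:pf}, and put
\[
X'_v=V-(X_v+v),\qquad f'(v)=\rho(X'_v\cup Y'_v),\qquad g'(v)=\rho(X'_v\cup Y_v).
\]
The sets $X'_v$ and $Y'_v$ are witnesses, nested in the orders opposite to those of the sets $X_v$ and $Y_v$. So the computations of Section~\ref{sec:pf} apply to all four unions, and also with the two pairs exchanged. They give
\[
|f-g|,\ |g'-f'|\le k-1,\qquad |f-g'|,\ |g-f'|\le\ell-1.
\]
They also show that, from one bad vertex to another, either $f$ and $f'$ move strictly in opposite directions, or $g$ and $g'$ do. Assign to each $v\in B$ the point $(p,q)$ with
\[
p=(f-g)+(g'-f'),\qquad q=(f-g')+(g-f').
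\]
Then $|p|\le 2k-2$ and $|q|\le2\ell-2$. Since $q+p=2(f-f')$ and $q-p=2(g-g')$, we have $p\equiv q\pmod 2$, and the points of distinct vertices are at taxicab distance at least $4$.

No vertex $v$ has both $|p|=2k-2$ and $|q|=2\ell-2$. Suppose that one does. Exchanging $X_v$ with $X'_v$ negates $q$, and exchanging $Y_v$ with $Y'_v$ negates $p$, so we may assume $p,q\ge0$. Then $f-f'=k+\ell-2$ and $g'-f'=k-1$. Taking complements in the analogs of \eqref{eq:drop} gives $\rho(X_v\cap Y_v)=f'-1$ and $\rho(X_v\cap Y'_v)=g'-1$. By \eqref{eq:sub}, $f+f'-1\le k+\ell$, so $f'=1$. But then $k=\rho(X_v)\le(f'-1)+(g'-1)=k-1$, a contradiction.

For each $v\in B$, mark the two integer points at distance $1$ from $(p,q)$ whose first coordinate is odd and whose second is even. This marks $2|B|$ distinct points of $[-(2k-1),2k-1]\times[-(2\ell-2),2\ell-2]$. At most $(2k-2)(2\ell-1)$ of them have first coordinate other than $\pm(2k-1)$. Those with first coordinate $2k-1$ come from points with $p=2k-2$ and $|q|\le2\ell-4$. These points are at least $4$ apart, so there are at most $\ell-1$ of them. The same holds for $-(2k-1)$. Hence
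\[
2|B|\le(2k-2)(2\ell-1)+2(\ell-1)=2(2k\ell-k-\ell).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for matroids]
Let $V=E(M)$ and $\rho(X)=\lambda_M(X)=r(X)+r^*(X)-|X|$, where a star refers to the dual matroid. Loops and coloops are not bad, and they take the place of isolated vertices. Give every other element $v$ two types, the symbols $v$ and $v^*$, and put
\[
\spn X=\cl(X)\cup\{x^*:x\in\cl^*(X)\}.
\]
This set grows with $X$ and contains the types of all elements of $X$. The formula for $\rho$ gives Lemma~\ref{lem:add}, and it gives Lemma~\ref{lem:remove} for the pairs $(M/v,v)$ and $(M\setminus v,v^*)$.

The inequality in \eqref{eq:sub} holds because $r$ and $r^*$ are submodular. If it is an equality, then so are both submodular inequalities. In that case each $x\in\cl(X)\cap\cl(Y)$ satisfies
\[
r((X\cap Y)+x)\le r(X+x)+r(Y+x)-r((X\cup Y)+x)=r(X\cap Y),
\]
and dually. Hence $\spn{X\cap Y}=\spn X\cap\spn Y$.

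Sections~\ref{sec:lem} and~\ref{sec:pf} and the preceding proof use only these facts, the symmetry and nonnegativity of the connectivity functions, and the failure of two operations at each bad element. They therefore apply to $M$.
\end{proof}

\end{document}
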